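\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\J}{\mathcal{J}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\dimh}{\dim_{\mathrm H}}
\newcommand{\diag}{\mathrm{diag}}
\numberwithin{equation}{section}

\begin{document}

\title[The generic route to chaos]{The generic route to chaos for the baker's map and toral automorphisms with a hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be the baker's map, a hyperbolic automorphism of the $2$-torus or an area-preserving affine horseshoe, and let a hole shrink until its survivor set acquires positive Hausdorff dimension. We determine how this happens for an open and dense set of families of smooth or polygonal holes. The exceptional families have codimension at least one.

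The transition is always caused by a homoclinic orbit or a heteroclinic cycle, and never by a cascade of Thue--Morse, Sturmian or any other type. Before the transition the cycles are finite in number or obey a period-adding law. At distance $s$ beyond it the dimension is of order $\log\log(1/s)/\log(1/s)$. For the baker's map, the critical hole touches its survivor set at a single rational point.

Preservation of area is essential: we construct cascades which persist under perturbation of the hole for horseshoes with arbitrarily weak dissipation.
\end{abstract}

\maketitle

\section{Routes to chaos: recap}

An open dynamical system is a map together with an open set, the {\em hole}. Its {\em survivor set} consists of the orbits which never enter the hole. The subject goes back to Pianigiani and Yorke \cite{PY}. As the hole shrinks, the survivor set grows, and at some moment its Hausdorff dimension becomes positive. The way in which this happens is called a {\em route to chaos}.

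For the doubling map with an interval as the hole, the routes were found by Glendinning and Sidorov \cite{GS}. The most interesting ones are {\em cascades}: cycles generated by substitutions appear one after another and accumulate on an infinite minimal set. A symmetric hole leads to the Thue--Morse subshift. Interval maps with decreasing branches also have the anharmonic cascade, which persists under perturbation; see Glendinning \cite{G} and Glendinning and Hege \cite{GH}.

The two-dimensional problem was taken up by Clark, Hare and Sidorov \cite{CHS}. They studied convex {\em dimension traps} for the baker's map, that is, convex holes whose survivor set has dimension zero. They found a symmetric hexagon which is the limit of a Thue--Morse cascade, and showed that the obvious asymmetric version of their construction fails. They asked whether natural asymmetric routes exist, and proposed to study critical holes for the baker's map and for toral automorphisms.

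The same problem arises for dynamical Markov spectra. Markov's classical theorem describes a Sturmian route to chaos for the natural extension of the Gauss map. For typical functions on a surface horseshoe, Moreira \cite{M} proved that the first orbit to survive is an isolated cycle. The continuity of the dimension was studied in \cite{CMM}, and the threshold of positive dimension appears in \cite[Section~7]{LM}. As far as we know, the typical dynamics at this threshold has not been determined for any of these two-dimensional maps.

The purpose of this paper is to determine it for the baker's map, for all hyperbolic automorphisms of the $2$-torus and for area-preserving affine horseshoes. We show that cascades are exceptional for all of them. In particular, there is no robust analogue, symmetric or not, of the hexagon of \cite{CHS}.

\section{Holes in dimension two: preliminaries and results}
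\label{sec:results}

Except in Theorem~\ref{thm:diss}, $T$ is one of the following maps.
\begin{itemize}
\item The baker's map of $X=[0,1]^2$. Here we put $\lambda=2$.
\item An automorphism of $X=\mathbb T^2$ with eigenvalues $\pm\lambda,\pm\lambda^{-1}$, where $\lambda>1$.
\item An affine horseshoe in $X=[0,1]^2$. It sends two or more disjoint closed vertical strips onto disjoint horizontal ones, with linear parts $\diag(\pm\lambda,\pm\lambda^{-1})$.
\end{itemize}
In each case there are a subshift of finite type $(\Sigma,\sigma)$ and a finite-to-one coding $\pi:\Sigma\to X$, which sends the cylinder $[\omega_{-n}\dots\omega_n]$ into a rectangle $R_n(\omega)$ with sides $\asymp\lambda^{-n}$. An {\em orbit} is the $\pi$-image of an orbit of $\sigma$. For the baker's map this means that both expansions of a dyadic rational are allowed. For any subshift $Y$, the Hausdorff and box dimensions of $\pi(Y)$ are equal to $2h_{\rm top}(Y)/\log\lambda$; the upper bound comes from the rectangles and the lower bound from \cite{Y}.

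A continuous function $f:X\to\mathbb R$ defines the family of holes $\{f>t\}$. Let $\J(t)$ be the union of the orbits on which $f\le t$, and put
\[
t_*=\inf\{t:\dimh\J(t)>0\}.
\]

\begin{defn}
We call $f$ {\em regular} if for some $t_1>t_*$ the set $\Lambda=\J(t_1)$ has the following properties.
\begin{itemize}
\item We have $\dimh\Lambda<1$.
\item Near $\Lambda$ the function $f$ is $C^1$, with non-zero derivatives in both the expanding and the contracting direction.
\item There is $c>0$ such that $|f(p)-f(q)|\ge c\,\mathrm{dist}(p,q)$ for all $p,q\in\Lambda$.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:main}
Let $f$ be regular.
\begin{enumerate}
\item There is exactly one point $P\in\J(t_*)$ with $f(P)=t_*$. It is not periodic, and it lies on a homoclinic orbit or on a heteroclinic cycle contained in $\J(t_*)$.
\item Every minimal subset of $\J(t_*)$ is a cycle. If there are infinitely many cycles, then $P$ is homoclinic, and all but finitely many of them have itineraries $(uC^k)^\infty$, where the pair of words $(u,C)$ belongs to a finite list.
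\item As $s\downarrow0$,
\[
\dimh\J(t_*+s)\asymp\frac{\log\log(1/s)}{\log(1/s)}.
\]
\item The point $P$ does not change when a $C^1$-small function is added to $f$.
\end{enumerate}
\end{thm}

Regular functions are abundant. Fix smooth functions $f_1,\dots,f_m$ on $X$ and a smooth embedding $\varphi:X\to\mathbb R^k$. For $v=(c_i,v_i)_{i=1}^m\in\mathbb R^N$, where $N=m(k+1)$, put
\[
F_i=f_i+c_i+\langle v_i,\varphi\rangle,\qquad f_v=\min_iF_i .
\]
Let $V$ be the set of $v$ for which all the $F_i$ are Morse functions. It is open and has full measure. On the square, $f_i=0$ and $\varphi=\mathrm{id}$ give convex polygonal holes.

\begin{thm}\label{thm:generic}
The function $f_v$ is regular for all $v\in V$ outside a relatively closed set of Hausdorff dimension at most $N-1$. Regular functions are open and dense in $C^r(X)$ for every $1\le r\le\infty$.
\end{thm}

Take $f(p)=-|p-v|^2$ or $f(p)=\langle v,p\rangle$. The two theorems and Lemma~\ref{lem:zero} give the following.

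\begin{cor}
For the baker's map there is a closed set $E\subset\mathbb R^2$ with $\dimh E\le1$ such that, for $v\notin E$, the smallest disc centred at $v$ which is a dimension trap has radius $|v-P(v)|$. Here $P(v)$ has rational coordinates and is locally constant. Likewise, outside a closed set of directions of dimension zero, the critical half-plane is bounded by a line through a locally constant rational point.
\end{cor}

The hexagon of \cite{CHS} has vertical sides, so it does not come from a regular function. Our last result shows that the absence of cascades is due to the preservation of area.

\begin{thm}\label{thm:diss}
There are $\kappa>1$ arbitrarily close to $1$ with the following property. For some horseshoe whose two affine branches have powers of $\diag(-2,-2^{-\kappa})$ as linear parts, and for all $f$ in a non-empty $C^1$-open set, $\J(t_*)$ contains an infinite minimal set.
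\end{thm}

Theorem~\ref{thm:generic} is proved in Section~\ref{sec:generic}. The idea of making $f$ injective near a thin survivor set, and of closing up close returns to the critical point, is due to Moreira \cite{M}. He obtains a H\"older inverse; the constant rate of expansion gives us a Lipschitz one. Section~\ref{sec:words} contains the tools for cutting and pasting orbits. The main step is in Section~\ref{sec:nonrec}, where an induction on return words (cf.\ \cite{D}) shows that $P$ is not recurrent. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:threshold}, and Theorem~\ref{thm:diss} is proved in Section~\ref{sec:diss}.

We call a half-orbit {\em eventually periodic} if its itinerary is. The next lemma is standard.

\begin{lemma}\label{lem:below}
{\rm(a)} If $t<t'$ and $\J(t)\ne\emptyset$, then $\J(t')$ contains the image of a transitive subshift of finite type whose dimension is at least $\dimh\J(t)$.

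{\rm(b)} Let $t<t_*$. Then $\J(t)$ has finitely many cycles, and every half-orbit on which $f\le t$ is eventually periodic. The orbit segments of length $L$ on which $f\le t$ have at most polynomially many itineraries. None of them contains two separate long runs of the same cycle.
\end{lemma}

\begin{proof}
Take the graph of the blocks of length $2n+1$ whose cylinders meet $\{f\le t\}$. On its subshift $f\le t+o(1)$ as $n\to\infty$, which gives (a). If $t<t_*$ and $n$ is large, the graph has zero entropy. Its cycles are then disjoint, which gives (b).
\end{proof}

\section{Most families of holes are regular}
\label{sec:generic}

For generic functions on horseshoes, the next lemma follows from \cite{CMM}. We give a direct proof in the spirit of Katok's construction of horseshoes \cite{K}. Recall that two words {\em commute} if they are powers of the same word. If they do not, their concatenations form a subshift of positive entropy.

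\begin{lemma}\label{lem:zero}
If $\{f=t_*\}$ lies in a finite union of $C^1$ arcs, then $\dimh\J(t_*)=0$.
\end{lemma}

\begin{proof}
Otherwise there is an ergodic measure $\mu$ on $\Sigma$ of entropy $\chi>0$ with $f\circ\pi\le t_*$ almost everywhere. We may assume that each arc is a Lipschitz graph over the contracting or the expanding direction.

Consider an arc of the first kind, and let $E_n$ be the set of $\omega$ such that $R_n(\omega)$ meets it. Given the past of $\omega\in E_n$, there are boundedly many choices for $\omega_0\dots\omega_{n-1}$. The conditional probability of this block is $e^{-S_n(\omega)}$, where $S_n$ is the Birkhoff sum of the information function. Hence
\[
\mu\bigl(E_n\cap\{S_n>\chi n/2\}\bigr)=O(e^{-\chi n/2}).
\]
Take $n=\lfloor|i|/2\rfloor$. By the ergodic theorem, $S_n(\sigma^i\omega)/n\to\chi$ almost surely as $|i|\to\infty$. By the Borel--Cantelli lemma, $\sigma^i\omega\notin E_n$ for large $|i|$. Reversing time, we get the same for arcs of the second kind.

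Let $r(\omega)$ be the least $n$ such that $f<t_*$ on $R_n(\omega)$. We have shown that almost surely $r(\sigma^i\omega)\le|i|/2$ for large $|i|$. In particular $r$ is finite almost everywhere. So for some $K$ there is a set $Z$ of positive measure on which $\omega_{-K}\dots\omega_K$ is constant and $r(\sigma^i\omega)\le|i|+K$ for all $i$.

Consider the words read between visits of a typical orbit to $Z$ which are more than $K$ steps apart. They can be concatenated freely, and $f<t_*$ on every concatenation. Two of them do not commute, since $\mu$ is not periodic. We obtain a compact invariant set of positive entropy on which $f<t_*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Fix $\varepsilon\in(0,1)$, and let $Y\subset X$ be the image of a subshift of finite type, with $\dimh Y<\varepsilon$. We first show that the short chords of $Y$ have few directions.

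Fix a small $r>0$. Consider the vectors $q-p$ with $p,q\in Y$ and $\mathrm{dist}(p,q)\le2r$; for the baker's map take all pairs and work modulo~$1$. Let $D^u$ and $D^s$ be the sets of those expanding and contracting components of these vectors whose modulus lies in $[r/\lambda,r]$. They are compact sets of upper box dimension at most $2\varepsilon$. Iterating a short chord forwards, we see that its expanding component is $0$ or lies in $\pm\lambda^{\mathbb Z}D^u$. Iterating backwards, we get the same for $D^s$. So the slopes of short chords lie in the closed set
\[
S=\{0,\infty\}\cup\pm\lambda^{\mathbb Z}\,D^s/D^u,
\]
which is a countable union of sets of upper box dimension at most $4\varepsilon$.

Call $v$ {\em bad for $Y$} if either
\begin{itemize}
\item $F_i(p)=F_j(q)$ for some $p,q\in Y$ with $(i,p)\ne(j,q)$, or
\item some $F_i$ has zero derivative at a point of $Y$ in a direction from $S$.
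\end{itemize}
Each of these equations defines an affine hyperplane in $\mathbb R^N$, which depends on the data in a locally Lipschitz way. Hence the bad $v$ form a set of dimension at most $N-1+5\varepsilon$. If $v$ is not bad, then $f_v$ is smooth near $Y$ and injective on $Y$, and by compactness its inverse on $Y$ is Lipschitz. Nearby parameters are then not bad either.

Call $v$ {\em good} if for some such $Y$ it is not bad and $\J(t)\subset Y$ for some $t>t_*$. Then $f_v$ is regular. The good $v$ form an open set, because $t_*$ is $1$-Lipschitz in the uniform norm of $f$.

Now let $v\in V$. By the Morse lemma, Lemma~\ref{lem:zero} applies to $f_v$. The sequences which code the orbits in $\J(t_*)$ therefore lie in a subshift of finite type of arbitrarily small entropy. By compactness, it also contains those for $\J(t)$ with $t$ slightly larger than $t_*$. So if $v$ is not good, then for every $\varepsilon$ it is bad for one of countably many sets $Y$. This proves the first claim.

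Density in $C^r(X)$ follows by taking $m=1$ and $f_1$ Morse. For openness, note that a $C^1$-small function has a small Lipschitz constant on $\Lambda$.
\end{proof}

\section{Words near the critical point}
\label{sec:words}

In Sections~\ref{sec:words}--\ref{sec:threshold} we assume that $f$ is regular and $t_*=0$. Every $\J(s)$ with $s>0$ contains a point with $f\ge0$. So $\J(0)$ contains a point $P$ with $f(P)=0$, which is unique by regularity.

Choose affine coordinates $(x,y)$ centred at $P$, with $x$ expanding, $y$ contracting and $df_P=x+y$. Put $\|p\|=\max(|x|,|y|)$ near $P$, and $\|p\|=1$ elsewhere. By regularity there is $\gamma\in(0,\frac14)$ such that
\begin{equation}\label{eq:L}
|(x+y)(p)-(x+y)(q)|\ge4\gamma\|p-q\|\qquad\text{for }p,q\in\Lambda\text{ near }P.
\end{equation}
Call $p\in\Lambda$ {\em safe} if $f(p)<0$. Then $-f(p)\asymp\|p\|$. Near $P$, a point is safe if and only if $x+y<0$, and in that case $\|p\|=\max(-x,-y)$.

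For small $s>0$, Lemma~\ref{lem:below}(a) gives a transitive set in $\J(2s)$ of dimension at least $\dimh\J(s)$. Let $\Orb_s$ be an orbit which is dense in it in both time directions. The maximum of $f$ on this set lies in $[0,2s]$. Hence there is a constant $M$ such that $\Orb_s$ has points of norm less than $Ms$, and all its other points are safe.

\medskip\noindent
{\bf Conventions.} All statements below concern a scale $\delta\to0$. The constants in $O(\cdot)$, $\gtrsim$ and $\asymp$ do not depend on $\delta$, and $u\approx v$ means $u=v(1+o(1))$. We argue by contradiction along sequences and pass to subsequences freely. Thus a quantity is either $o(\delta)$ or $\gtrsim\delta$ in modulus.

On the torus, itineraries refer to a partition of the totally disconnected set $\Lambda$ into small clopen sets. Thus, except for the baker's map, points of $\Lambda$ which stay close have the same itinerary. For a word $h$ of length $|h|$, the derivative along $h$ is $\diag(\alpha_h\lambda^{|h|},\beta_h\lambda^{-|h|})$ with $\alpha_h,\beta_h=\pm1$.

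\begin{defn}
A {\em $\delta$-word} is an orbit segment $h$ in $\Lambda$ whose two end points have norm $O(\delta)$, and whose interior points are safe and have norm $\gtrsim\delta$. We identify it with its itinerary. We write $\xi_h$ for the $x$-coordinate of its first point and $\eta_h$ for the $y$-coordinate of its last point.
\end{defn}

Any bi-infinite concatenation of $\delta$-words is shadowed by an orbit. The $i$th point of a word $h$ is then moved by
\begin{equation}\label{eq:move}
O(\delta\lambda^{-(|h|-i)})\ \text{ in }x,\qquad O(\delta\lambda^{-i})\ \text{ in }y.
\end{equation}
On this orbit $f\le O(\delta)$, so it lies in $\Lambda$.

\begin{lemma}\label{lem:notper}
The point $P$ is not periodic.
\end{lemma}

\begin{proof}
Suppose that $P$ has itinerary $C^\infty$. Put $\delta=Ms$, and follow a point of $\Orb_s$ of norm at most $\delta$ along $C$. We find two successive returns with $2\delta\le|x|=O(\delta)$ and $|y|\le\delta$. Both are safe, so both have $x<0$, and $\alpha_C=1$. Let $Ch$ and $h$ be the segments from these two points to the next point of norm at most $\delta$. They do not commute, since $h$ is not a power of $C$.

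Concatenate them in any order. By \eqref{eq:move}, each point moves by $o(1)$ times its norm, unless it is near $P$ and within bounded time of a junction. At or after a junction, such a point has $x\le-2\delta+o(\delta)$ and $|y|\le\delta+o(\delta)$. Before a junction, its $x$-coordinate has decreased, and its $y$-coordinate has changed by $o(\delta)$. So all points are safe, contrary to the definition of $t_*$.
\end{proof}

It follows that $\delta$-words are long, and that their interior points within bounded time of an end have norm $\gtrsim1$. By \eqref{eq:move}, in any concatenation all interior points move by $o(1)$ times their norm and so stay safe. The junction $h|h'$ is at $(\xi_{h'},\eta_h)+o(\delta)$. In particular, commuting $\delta$-words have the same $\xi$ and the same $\eta$ up to $o(\delta)$.

Call the junction $h|h'$ {\em good} if
\[
\max(|\xi_{h'}|,|\eta_h|)\gtrsim\delta\quad\text{and}\quad\xi_{h'}+\eta_h\le3\gamma\max(|\xi_{h'}|,|\eta_h|).
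\]
By \eqref{eq:L}, a good junction is safe in every concatenation, so that $hh'$ is again a $\delta$-word. The definition of $t_*$ now gives our basic tool.

\begin{lemma}\label{lem:two}
If all four junctions between two $\delta$-words are good, then these words commute.
\end{lemma}

Each of the following statements has a {\em mirror image}, obtained by reversing time. This exchanges $x,\xi,\alpha$ with $y,\eta,\beta$.

\begin{lemma}\label{lem:extreme}
Let $\Orb\subset\Lambda$ be a non-periodic orbit, recurrent in both directions, whose points of norm $\gtrsim\delta$ are safe. Suppose that $\Orb$ has a point of norm less than $\delta$, and a point $p$ with $\|p\|=-x(p)=\delta$. Cut $\Orb$ at its points of norm at most $\delta$, and let $A$ be the piece starting at $p$. Then $\eta_A=o(\delta)$, and every $\delta$-word $h$ with
\[
-\xi_h\gtrsim\delta,\qquad\eta_h\le(1+2\gamma)\delta
\]
commutes with $A$.
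\end{lemma}

\begin{proof}
The junction $h|A$ is good whenever $\eta_h\le(1+2\gamma)\delta$, and in particular when $h$ is a piece. Let $g$ be the first piece after $p$ which does not commute with $A$. It starts at $(\xi_g,\eta_A+o(\delta))$. If $|\eta_A|\gtrsim\delta$, this point is safe, so $A|g$ is good. Then $A$ and $Ag$ contradict Lemma~\ref{lem:two}.

Thus $\eta_A=o(\delta)$. For $h$ as in the statement, $A|h$ is therefore good, and Lemma~\ref{lem:two} applies to $A$ and $Ah$.
\end{proof}

Suppose that the past of $P$ is eventually periodic, say $C^\infty v$. (For the baker's map there may be two such pasts; we use the one followed by the word in question.) Then a $\delta$-word has the form $h=uC^kv$ with $k$ maximal, and $|\eta_h|\asymp\lambda^{-k|C|}$.

\begin{lemma}\label{lem:pump}
In this situation one of the following holds.
\begin{enumerate}
\item[(a)] For all $r\ge1$ the word $uC^{k+2r}v$ is a $\delta$-word, with $\xi=\xi_h+o(\delta)$ and $\eta=\lambda^{-2r|C|}\eta_h$. For $r=1$ it does not commute with $h$.
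\item[(b)] Some point of $h$ within bounded time of the start of the run $C^k$ has norm $O(\delta)$. In this case $P$ has a future which ends with $C^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lengthening the run moves the point $i$ steps before its start by $O(\delta\lambda^{-i})$. The same bound holds for bounded negative $i$. If (b) fails, this is $o(1)$ times the norm of each interior point, and $o(\delta)$ at the first point. The later interior points are close to the cycle $C$ or to the backward orbit of $P$, so they are safe.

If $h$ commuted with $uC^{k+2}v$, the cycle $h^\infty$ would have period dividing $2|C|$. This is impossible, since it passes within $O(\delta)$ of the non-periodic point $P$.
\end{proof}

\section{The critical point is not recurrent}
\label{sec:nonrec}

\begin{prop}\label{prop:nonrec}
The past and the future of $P$ are eventually periodic.
\end{prop}

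The proof takes up this section. By symmetry, assume that the future of $P$ is not eventually periodic. By Lemma~\ref{lem:below}(b), the forward orbit of $P$ accumulates at $P$. Its limit set is then transitive and uncountable. Choose an orbit $\Orb$ which is dense in this set in both time directions and misses $P$. All points of $\Orb$ are safe.

The past of $P$ is not eventually periodic either. Otherwise we could apply Lemma~\ref{lem:pump}(a), with $r=1$, to the word $A$ of Lemma~\ref{lem:extreme} or of its mirror image, and contradict that lemma. So the situation is symmetric in time. For the baker's map, $P$ is an interior point of the square.

\subsection{Levels}

Call the norm of a point of $\Orb$ near $P$ {\em forward} if it equals $-x$, and {\em backward} if it equals $-y$. By Lemma~\ref{lem:extreme}, two small norms $\delta'\le\delta$ of the same kind satisfy $\delta'\approx\delta$ or $\delta'=o(\delta)$. Norms of different kinds cannot satisfy $\delta'\approx\delta$. Indeed, the corresponding periodic points $A^\infty$ would be $(-\delta,0)+o(\delta)$ and $(0,-\delta)+o(\delta)$, contrary to \eqref{eq:L}.

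So the small norms form clusters of relative width $o(1)$, each of a single kind. Let $\delta_1>\delta_2>\cdots$ be their suprema. There is $c>0$ such that no norm lies in $(\delta_n,(1+c)\delta_n)$. We call the {\em level} $n$ forward or backward according to its cluster.

The points of $\Orb$ of norm at most $\delta_n$ are the {\em $n$-visits}, and the words between consecutive $n$-visits are the {\em $n$-letters}. There are at least two $n$-letters, and possibly infinitely many. Because of the gap in the norms, every concatenation of $n$-letters has a unique parsing. In particular, distinct letters do not commute.

Let $n$ be forward. By Lemma~\ref{lem:extreme} there is an $n$-letter $A=A_n$ with
\begin{equation}\label{eq:A}
\xi_A\approx-\delta_n,\qquad\eta_A=o(\delta_n),\qquad\xi_g\ge-o(\delta_n)\ \text{ for all other $n$-letters }g.
\end{equation}
The visits lost in passing to level $n+1$ are exactly those followed by $A$. So the $(n+1)$-letters have the form $gA^j$ with $g\ne A$ and $j\ge0$. At a backward level they have the form $A_n^jg$.

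Fix a large forward level $n$, and put
\[
\delta=\delta_n,\qquad a=|A|,\qquad\beta=\beta_A,\qquad
\nu=\begin{cases}1&\text{if }\beta=1,\\2&\text{if }\beta=-1.\end{cases}
\]
Let $y_\infty=o(\delta)$ be the $y$-coordinate of the periodic point $A^\infty$. It is not zero, since the past of $P$ is not periodic. For an $n$-letter $g\ne A$ put $d_g=\eta_g-y_\infty$.

\begin{lemma}\label{lem:sep}
Let $g,g'\ne A$ be $n$-letters.
\begin{enumerate}
\item[(a)] We have $\lambda^{-|g|}\delta=o(|d_g|)$.
\item[(b)] If $k\ge1$ and $\beta^kd_{g'}$ has the sign of $d_g$, then $\lambda^{-ka}|d_{g'}|=o(|d_g|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two points of norm $O(\delta)$ whose $y$-coordinates differ by $O(\lambda^{-L}\delta)$ have the same last $L$ symbols, if one of them had norm $O(\delta)$ at time $-L$. For the baker's map this uses that $P$ is interior.

(a) Suppose that $d_g=O(\lambda^{-|g|}\delta)$. Let $q$ be the point of the cycle $A^\infty$ which lies $|g|$ steps before a junction. It follows $g$, so $x(q)=\xi_g+o(\delta)$ and $y(q)=O(\delta)$. By \eqref{eq:A} it is an interior point of $A$. It is safe and its norm is at least $(1+c-o(1))\delta$, so $y(q)\le-\delta$. The part of $A$ before $q$ is then a $\delta$-word with $\xi\approx-\delta$ and $\eta\le-\delta$. This contradicts Lemma~\ref{lem:extreme}.

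(b) Suppose that $d_g=O(\lambda^{-ka}|d_{g'}|)$. By (a), $|g|>a$. The point $q$ of $g$ which lies $a$ steps before its end follows $A$. So $x(q)\approx-\delta$ and $y(q)=y_\infty+\beta\lambda^ad_g=O(\delta)$. As $q$ is interior and safe, $y(q)\le-(1+c)\delta$. This forces $k=1$ and $-d_{g'}\gtrsim\delta$. By the mirror image of Lemma~\ref{lem:extreme} at $q$, we get $\eta_{g'}\approx y(q)$. But $|\eta_{g'}|\le\delta$.
\end{proof}

By part (a), whatever $n$-letters precede it, the word $gA^j$ ends at height
\begin{equation}\label{eq:height}
y(g,j)=y_\infty+\beta^j\lambda^{-ja}d_g\,(1+o(1)).
\end{equation}
Products of $n$-letters which end with different words $gA^j$ do not commute.

\begin{lemma}\label{lem:replace}
Let $k>n$, and let a $k$-letter end with $gA^j$. Replace $j$ by $j'$, and put $\theta=\lambda^{-\min(j,j')a}|d_g|$. If $\theta=O(\delta_{k-1})$, then the interior points of the new word are safe and have norm $\gtrsim\delta_{k-1}$, and $\xi$ changes by $o(\theta)$.
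\end{lemma}

\begin{proof}
The new word is a product of $n$-letters. So the points inside these letters, and the junctions followed by $A$, are safe and have norm $\gtrsim\delta$. The other junctions precede $g$. They move by $O(\lambda^{-|g|-\min(j,j')a}\delta)$, which is $o(\theta)$ by Lemma~\ref{lem:sep}(a). The interior ones had norm $\gtrsim\delta_{k-1}$.
\end{proof}

\subsection{The inductive step}

Let $m>n$ be the first level with $\delta_m<(1-\gamma)|y_\infty|$, and put $n'=\max(n+1,m-1)$.

\begin{prop}\label{prop:step}
The following statements hold.
\begin{enumerate}
\item All levels strictly between $n$ and $m$ are backward, and $y_\infty>0$.
\item There are an integer $\ell\ge1$ and a set $G$ of $n$-letters other than $A$ such that the endings of the $m$-letters are the words $gA^\ell$, $g\in G$. For these $g$ we have $-\beta^\ell\lambda^{-\ell a}d_g\asymp y_\infty$. Every $(n+1)$-letter $gA^j$ has $\beta^jd_g<0$ and $j\le\ell$.
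\item For some word $w$, the $n'$-letters are the words $wgA^\ell$, $g\in G$, together with one more letter $A_{n'}=wg_0A^j$ if $m>n+1$. The word $w$ is empty if $n'=n+1$.
\item If $\#G\ge2$, then $\beta=-1$, $\ell=1$ and $g_0\notin G$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that $k$ is forward and $n<k<m$. Then $|y_\infty|\le\delta_k/(1-\gamma)$. Make the final run of $A_k$ very long. By \eqref{eq:height}, Lemma~\ref{lem:replace} applies with $\theta=O(\delta_k)$. We get a $\delta_k$-word with $\xi\approx-\delta_k$ and $\eta\le(1+2\gamma)\delta_k$ which does not commute with $A_k$. This contradicts Lemma~\ref{lem:extreme}.

Now lengthen the final run of an $m$-letter in two different ways. We get $|y_\infty|$-words with $|\xi|\le(1-\gamma+o(1))|y_\infty|$ and $\eta\approx y_\infty$. If $y_\infty<0$, they contradict Lemma~\ref{lem:two}.

(2) If an $m$-letter ends with $gA^j$, then $|y(g,j)|<(1-\gamma)y_\infty$. So $-\beta^j\lambda^{-ja}d_g\asymp y_\infty$. By Lemma~\ref{lem:sep}(b), $j$ has the same value $\ell$ for all $m$-letters.

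The end of any $(n+1)$-letter $gA^j$ is an $m$-visit, or else it is lost at a backward level and has $y<0$. In both cases $-\beta^j\lambda^{-ja}d_g\gtrsim y_\infty$, so $j\le\ell$ by Lemma~\ref{lem:sep}(b). Since $A$ occurs in $\Orb$, we have $\ell\ge1$.

(3) Let $n<k<n'$, so that $k$ and $k+1$ are backward. Apply the mirror images of (1) and (2) at level $k$. By (1), the analogue of $m$ is $k+1$. By (2), the $(k+1)$-letters are obtained by prefixing the same positive power of $A_k$ to the other $k$-letters. The claim follows by induction on $k$.

(4) Let $g\ne g'$ be in $G$, and suppose that $\ell\ge\nu$. By \eqref{eq:height}, the heights $y(g,\ell-\nu)$ and $y(g',\ell-\nu)$ are negative and of order $\theta=\lambda^{\nu a}y_\infty$. Let $k$ be the first level such that $\delta_k$ is less than half of both their moduli. Then $n<k\le m$ and $\theta=O(\delta_{k-1})$.

Take $k$-letters which end with $gA^\ell$ and $g'A^\ell$, and shorten their final runs by $\nu$. By Lemma~\ref{lem:replace}, we get two $\theta$-words which contradict Lemma~\ref{lem:two}. Hence $\ell<\nu$, that is, $\beta=-1$ and $\ell=1$. Now $d_g>0$ for $g\in G$. By (2), $gA$ is the only $(n+1)$-letter which starts with $g$, and so $g_0\notin G$.
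\end{proof}

We define $n'$ for backward $n$ by symmetry. Start from a large level $n_0$ and put $n_{i+1}=n_i'$. If $\#G=1$, then level $n'$ has exactly two letters. If $\#G\ge2$ and level $n$ has finitely many letters, then level $n'$ has fewer. So there are two cases: either the levels $n_i$ eventually have two letters, or they all have infinitely many letters and always $\#G\ge2$. We rule out both.

\subsection{Two letters}

Let $n=n_i$ be forward, with letters $A$ and $B$. Put $b=|B|$ and $d=|d_B|$. Since level $n'$ has two letters, it is backward, and its letters are
\[
A'=A_{n'}=wBA^j,\qquad B'=wBA^\ell,\qquad j<\ell.
\]
Primes will denote the mirror quantities at level $n'$.

By Proposition~\ref{prop:step}(2), $\ell\equiv j\pmod\nu$. In fact $\ell=j+\nu$. Otherwise take two different $m$-letters, which have the form $(A')^rB'$, and shorten their final runs to $j+\nu$. The new words do not commute. They have $\eta\approx-\theta$ and $\xi=o(\theta)$, where $\theta=\lambda^{-(j+\nu)a}d$. This contradicts Lemmas~\ref{lem:replace} and~\ref{lem:two}.

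The word $B'$ is $A'$ followed by $A^\nu$. So $\xi_{B'}$ exceeds the $x$-coordinate of $(A')^\infty$ by $-\alpha_{A'}\lambda^{-a'}\delta(1+o(1))$. The visits closest to $P$ are preceded by $B'$. Together with \eqref{eq:height}, these facts give
\begin{equation}\label{eq:rec}
b'-a'=\nu a,\qquad d'\approx\lambda^{-a'}\delta,\qquad\delta'\approx\lambda^{-ja}d,\qquad y_\infty\approx\lambda^{-(j+\nu)a}d.
\end{equation}
Also $\beta_{A'}=\beta_{B'}$. Thus, after one step, the following hold at every forward level $n_i$, and their mirror images hold at every backward one:
\begin{equation}\label{eq:inv}
b-a\to\infty,\qquad d\gtrsim\lambda^{-a}\delta,\qquad\beta d_B<0,\qquad\alpha_A=\alpha_B.
\end{equation}
The third property shows that if $\beta=-1$, then all exponents of $A$ in the $(n+1)$-letters are odd. In any case they are at least $\nu-1$.

\medskip\noindent
{\bf The word $w$ is empty.} Suppose that $n'>n+1$, and write $E=A_{n+1}=BA^{j_1}$. Then $j_1$ is the least exponent, and $j_1+\nu<\ell$. All $(n+2)$-letters begin with $EE$, and some of them start arbitrarily close to $P$. So every product of $n$-letters which begins with $EE$ has $\xi=O(\lambda^{-2|E|}\delta)$.

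Consider the words $E^rBA^{j_1+\nu}$ for $r=1,2$. Their junctions after $E$ have $y\approx-\lambda^{-j_1a}d$ and $x=O(\lambda^{-|E|}\delta)$, so they are safe by Lemma~\ref{lem:sep}(a). Both words have $\eta\approx-\theta$, where $\theta=\lambda^{-(j_1+\nu)a}d$. By \eqref{eq:inv},
\[
\lambda^{-2|E|}\delta/\theta=\lambda^{-2b+(\nu-j_1)a}\,\delta/d=O(\lambda^{-2(b-a)})=o(1).
\]
So $\xi=o(\theta)$ for both, contrary to Lemma~\ref{lem:two}.

Hence $a'=b+ja$ and $2a'-b'=b+(j-\nu)a\ge b-a$. After one more step we may therefore also assume that
\begin{equation}\label{eq:2ab}
2a-b\to\infty.
\end{equation}

\noindent
{\bf The homoclinic inequality.} Suppose that $\alpha_{A'}=1$. By the mirror image of \eqref{eq:rec}, the $x$-coordinate of $(A')^\infty$ is $o(d')$. So $\xi_{B'}\approx-d'$. The words $BA^k$ with $k$ large then have $\xi\approx-d'$ and $\eta\approx y_\infty$. By Lemma~\ref{lem:two}, their junctions cannot all be good, so $y_\infty\ge(1+2\gamma)d'$. By \eqref{eq:rec},
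\begin{equation}\label{eq:rho}
\rho:=\lambda^{b-\nu a}\,d/\delta\ge1+\gamma.
\end{equation}

If $\beta=-1$, then $j$ is odd and $\alpha_{A'}=\alpha_B\alpha_A=1$. So \eqref{eq:rho} holds with $\nu=2$. Since $d=O(\delta)$, this contradicts \eqref{eq:2ab}.

Hence $\nu=1$ at all late levels. At level $n'$ this says that $\alpha_{A'}=1$. So \eqref{eq:rho} holds at all late levels. But by \eqref{eq:rec},
\[
\rho'=\lambda^{b'-a'}\,\frac{d'}{\delta'}\approx\lambda^{a}\,\frac{\lambda^{-b-ja}\delta}{\lambda^{-ja}d}=\frac1\rho .
\]
This contradiction disposes of the first case.

\subsection{Infinitely many letters}

By Proposition~\ref{prop:step}(4), $T$ is not the baker's map. Keep $n_0$ fixed, let $i\to\infty$, and call the $n_0$-letters {\em cores}. Constants may now depend on $n_0$. Because of the gap in the norms, the futures of two different cores $g,\tilde g$ differ within $|g|+O(1)$ steps, and so do their pasts.

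By Proposition~\ref{prop:step}, the $n_i$-letters other than $A_{n_i}$ are the words $w_igw_i'$, where $g$ runs through an infinite set $G_i$ of cores. The sets $G_i$ decrease, and $A_{n_i}$ has a core $g_i\in G_{i-1}\setminus G_i$. If $n_i$ is forward, there are two possibilities:
\begin{enumerate}
\item[(I)] $A_{n_i}=w_ig_iw_i'$;
\item[(II)] $n_{i-1}$ is backward, $A_{n_i}=w_{i-1}g_iw_i'$ and $w_i=A_{n_{i-1}}w_{i-1}$. Here $A_{n_{i-1}}$ begins with $w_{i-1}g_{i-1}w'_{i-2}$.
\end{enumerate}
The words $w_i$ and $w_i'$ are products of letters $A_k$, each attached at a junction of norm $\approx\delta_k$. So corresponding points in them have comparable norms, whatever the core is.

By symmetry, assume that infinitely many $n_i$ are forward. Then $|w_i'|\to\infty$.

\medskip\noindent
{\bf The cores have a common ending.} Fix $L$. The set of suffixes of length $L$ of the cores in $G_i$ is eventually constant, and $|g_i|\to\infty$. So for large $i$, the core $g_i$ shares this suffix with some core in $G_{i+1}$. Let $n_i$ be forward. By Proposition~\ref{prop:step}(2), all the letters $w_igw_i'$ with $g\in G_{i+1}$ agree backwards with $A_{n_i}^\infty$ for the same number of steps, up to $O(1)$. So all these cores have a common suffix of length $L-O(1)$.

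The cores in $G_i$ thus converge to a left-infinite word. By Lemma~\ref{lem:below}(b) it has the form $C^\infty u$, and each core in $G_i$ can be written as
\[
g=\bar g\,C^{k(g)}u,
\]
where the displayed run is maximal and is its only long run of $C$. Moreover $\min_{G_i}k(g)\to\infty$.

\medskip\noindent
{\bf Lengthening the run.} Let $n_i$ be forward, and write $\delta=\delta_{n_i}$ and $A_{n_i}=wgw'$ with $g=g_i$. In both (I) and (II) there are visits of norm $o(\delta)$ which are followed by $w$ and a core other than $g$. Hence $\lambda^{-|wg|}=O(\delta)$. Put $g^+=\bar gC^{k(g)+2}u$. We claim that $wg^+w'$ is a $\delta$-word with $\eta\le\delta+o(\delta)$.

The points inside the core stay safe, since $n_0$ is fixed and $k(g)\to\infty$. Compare any other interior point $q$ with the corresponding points of $\Orb$ for the core $g$ and for a core $\tilde g\in G_i$ with $k(\tilde g)$ very large. These two points are safe and have comparable norms.
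\begin{itemize}
\item If $q$ lies in $w'$, then $y(q)$ lies between their $y$-coordinates, and the $x$-coordinates agree up to $o(\|q\|)$. The bound on $\eta$ is obtained in the same way.
\item If $q$ lies in $w$, the $y$-coordinates agree up to $o(\|q\|)$. Either passing from $g$ to $g^+$ changes $x$ by $o(\|q\|)$, or $\tilde g$ follows $g$ to within $O(1)$ steps of its end. In the second case $\tilde g$ differs from $g$ only in the length of the run, so $x(q)$ lies between the two $x$-coordinates.
\end{itemize}
Since $x+y$ is linear, $q$ is safe in all cases. The claim follows.

The word $wg^+w'$ does not commute with $A_{n_i}$, being longer by only $2|C|$. By Lemma~\ref{lem:extreme}, it has $\xi\ge-o(\delta)$. Let $x_*$ be the $x$-coordinate given by the future $w\bar gC^\infty$. Passing from $g$ to $g^+$ multiplies $\xi-x_*$ by $\lambda^{-2|C|}$. Therefore
\[
x_*>0,\qquad x_*\asymp\delta\asymp\lambda^{-|wg|}.
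\]
Now suppose that a point of $\Orb$ of norm $O(\delta)$ is followed by $w\tilde gw'_{i-2}$, where $\tilde g\in G_{i-2}$. Then $\tilde g$ follows $g$ to within $O(1)$ steps of its end, so it differs from $g$ only in the length of the run. The $x$-coordinate of this point satisfies
\begin{equation}\label{eq:core}
|x-x_*|\approx\lambda^{(k(g)-k(\tilde g))|C|}(x_*+\delta).
\end{equation}
In particular, if $x=o(\delta)$, then $\tilde g$ is longer than $g$.

\medskip\noindent
{\bf Case (I) is impossible.} Here all cores in $G_i$ have the form $\bar gC^ku$, and the long ones give $\xi\approx x_*$. So $\delta_{n_i+1}\gtrsim\delta$, and the level $n_i+1$ is backward. Its letter $A_{n_i+1}$ has $-\eta\gtrsim\delta$. By \eqref{eq:A} it does not end with $A_{n_i}$, so it equals $w\tilde gw'$ for some $\tilde g\in G_i$. It has $\xi=o(\delta)$, so $k(\tilde g)>k(g)$ by \eqref{eq:core}.

On the other hand, let $y_*$ be the limit of $\eta$ as $k\to\infty$. Then $|\eta-y_*|$ is proportional to $\lambda^{-k|C|}$, up to a factor $1+o(1)$. By the mirror image of Lemma~\ref{lem:extreme} at level $n_i+1$, we have $y_*\ge-o(\delta)$. The core $g$ gives $\eta=o(\delta)$, while $\tilde g$ gives $-\eta\gtrsim\delta$. So $k(\tilde g)\le k(g)$, a contradiction.

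\medskip\noindent
{\bf Conclusion.} Every late forward level $n_i$ is thus of type (II). The visits closest to $P$ are followed by $wg_{i-1}w'_{i-2}$, so $|g_{i-1}|>|g_i|$ by \eqref{eq:core}. Moreover $n_{i-1}$ is backward. So infinitely many $n_i$ are backward, and the mirror argument applies to them. Hence $|g_{i-1}|>|g_i|$ for all large $i$, which is absurd. Proposition~\ref{prop:nonrec} is proved. \qed

\section{The survivor set at and beyond the threshold}
\label{sec:threshold}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Put $\delta=Ms$, and let $h$ be a segment of $\Orb_s$ between consecutive points of norm at most $\delta$. By Proposition~\ref{prop:nonrec}, it starts by following $P$ towards a cycle $C_+$, and it ends by following $P$ away from a cycle $C_-$. Letting $s\to0$, we see that the orbit through $P$ with this past and this future lies in $\J(0)$.

If $C_+=C_-$, this orbit is homoclinic. Otherwise Lemma~\ref{lem:pump}(a) and its mirror image allow us to lengthen both runs of $h$ indefinitely. The limit is an orbit in $\J(0)$ from $C_+$ to $C_-$, which closes the heteroclinic cycle.

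\smallskip
(2) By Proposition~\ref{prop:nonrec} and Lemma~\ref{lem:notper}, no minimal set contains $P$. So minimal sets are cycles, by Lemma~\ref{lem:below}(b). By the same lemma, all but finitely many cycles in $\J(0)$ pass close to $P$.

Let $p$ be a point of least norm $\delta$ on such a cycle. By symmetry, assume that $x(p)=-\delta$. Let $h$ be the period word starting at $p$, and apply Lemma~\ref{lem:pump}. Alternative (a) contradicts Lemma~\ref{lem:two}. So there is a point $q$ of norm $O(\delta)$ near the start of the last run.

Suppose that $q\ne p$, and split $h=h_1h_2$ at $q$. If $y(q)\le\delta$, then $h$ and $h_1$ have four good junctions. If $y(q)>\delta$, then $x(q)<-\delta$, and the same is true of $h$ and $h_2$. Since $h$ is primitive, both cases contradict Lemma~\ref{lem:two}.

So $q=p$, the point $P$ is homoclinic, and $h=uC^kv$ with $u$ and $v$ of bounded length. This proves (2). Note that $p$ is the only point of the cycle near $P$, and that
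\begin{equation}\label{eq:balanced}
|x(p)|\asymp\lambda^{-k|C|}\asymp|y(p)|.
\end{equation}

(3) Let $n$ be a large constant multiple of $\log(1/s)$. Consider the words which go once round the loop from (1), spending $k$ periods near each of its cycles, where $n\le k\le2n$. Their concatenations lie in $\J(s)$ and have a unique parsing. There are at least $n$ such words, of length $O(n)$. So the entropy is $\gtrsim(\log n)/n$.

For the upper bound, we claim that there are $M'\ge M$ and $\varepsilon>0$ such that no point of $\Orb_s$ has norm in $[M's,\varepsilon]$. Otherwise we could apply Lemma~\ref{lem:extreme}, or its mirror image, with $\delta\to0$ and $s=o(\delta)$. The cycle $A^\infty$ would lie in $\J(0)$ and violate \eqref{eq:balanced}.

Cut $\Orb_s$ at its points of norm less than $M's$. The pieces have length $\gtrsim n$, because the forward orbit of $P$ stays away from $P$. In their interiors $f$ is bounded above by a negative constant. By Lemma~\ref{lem:below}(b), there are at most $L^K$ pieces of length $L$, where $K$ does not depend on $s$. So the entropy $\chi$ of the closure of $\Orb_s$ satisfies $\sum_{L\gtrsim n}L^Ke^{-\chi L}\ge1$. Hence $\chi=O((\log n)/n)$.

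\smallskip
(4) A $C^1$-small perturbation of $f$ orders the points of $\Lambda$ in the same way as $f$ does, and its survivor sets near the threshold lie in $\Lambda$. So these are the same sets, and they have the same highest point $P$ at the threshold.
\end{proof}

\section{Cascades for dissipative horseshoes}
\label{sec:diss}

\begin{proof}[Proof of Theorem~\ref{thm:diss}]
Let the branches $A$ and $B$ have linear parts $\diag(-2,-2^{-\kappa})^a$ and $\diag(-2,-2^{-\kappa})^b$, where $a,b$ are large and odd. Put the strip $A$ to the left of the strip $B$, and the image of $A$ above the image of $B$, with gaps at least $\frac13$. Let $f$ be $C^1$-close to $x+2^{-\Delta}y$ in the coordinates of the square.

Give the letters the weights $a$ and $b$, and let $|u|$ be the weight of a word. Compare the values of $f$ at two sequences. A first difference in the future, after a common word $u$, has {\em depth} $|u|$. There $A$ gives the lower value if and only if $u$ has an even number of letters. A first difference in the past, after a common word $v$, has depth $\Delta+\kappa|v|$. There $B$ gives the lower value if and only if $v$ has an even number of letters. The smaller depth decides, provided that the two depths differ by a large constant.

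\medskip\noindent
{\bf Parameters.} Fix an odd $j\ge3$. Put $A'=BBA^j$, $B'=BBA^{j+2}$ and
\[
a'=2b+ja,\qquad b'=a'+2a,\qquad\Delta'=\Delta+(\kappa-1)ja-2b.
\]
At the junctions of concatenations of $A'$ and $B'$, the same rule of comparison holds with $(a',b',\Delta')$, all depths being shifted by $2b+ja$. We want the inequalities
\begin{equation}\label{eq:cond}
0<\Delta<b,\qquad\Delta+2\kappa a>2b,\qquad2a<\Delta'<2\kappa a
\end{equation}
to hold at every step of this recursion, with margins proportional to $a$.

Let $r>1$ and $\mu$ solve $\mu=2r+j$ and $r=1+2/\mu$. Take $\tau$ slightly larger than $2$, and put
\[
\kappa=1+\frac{2r+\tau(1-1/\mu)}j .
\]
Then $(b/a,\Delta/a)=(r,\tau/\mu)$ is a fixed point of the recursion, and it satisfies \eqref{eq:cond}. It is attracting, with eigenvalues $-4/\mu^2$ and $1/\mu$. So any large initial data with ratios close to it will do. Note that $\kappa\to1$ as $j\to\infty$.

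Put $R_m=2b+ma$ and $L_m=\Delta+\kappa ma$. By \eqref{eq:cond},
\begin{equation}\label{eq:LR}
R_{j+2}<L_j,\qquad L_m<R_{m+2}\ \ (m\le j-2),\qquad R_m<L_{m+2}\ \ (m\ge0).
\end{equation}

\noindent
{\bf The minimal set.} Let $A_n,B_n$ be the iterates of the substitution, and let $K$ be its subshift, which is infinite, minimal and of zero entropy. Let $Q\in K$ be the point with junction $A_n\cdot B_n$ for all $n$, so that
\[
Q=\dots BA^j\cdot BBA^{j+2}B\dots
\]
Since $0<\Delta<b$, every point whose central letters are not $A\cdot B$ is lower than $Q$. Applying this at every step, we see that $f\le f(Q)$ on $K$. By Lemma~\ref{lem:below}(b), whose proof applies here, $t_*\le f(Q)$.

\medskip\noindent
{\bf Optimality.} Compare $\dots BA^m\cdot B^iA^{m'}B\dots$ with $Q$, where $m,i,m'\ge1$.
\begin{itemize}
\item If $m<j$, the past differs at depth $L_m$, and is lower exactly for even $m$. If $m\ge j$, any difference has depth at least $L_j$.
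\item If $i\ne2$, the future is higher at a depth at most $2b$.
\item If $i=2$ and $m'<j+2$, the future differs at depth $R_{m'}$, and is lower exactly for odd $m'$. If $i=2$ and $m'>j+2$, it is higher at depth $R_{j+2}$.
\end{itemize}
Take an orbit on which $f\le f(Q)$ and which is not eventually periodic in either direction. Since $L_2>2b$, all its runs of $B$ have length $2$. Let $m$ be the length of its shortest run of $A$, and suppose that $m<j$. If $m$ is even, then by \eqref{eq:LR} each run of length $m$ is preceded by another. If $m$ is odd, each is followed by another. Both cases give a periodic tail, so $m\ge j$. Since $R_{j+2}<L_j$, all runs of $A$ now have length $j$ or $j+2$.

Thus the orbit is a concatenation of $A'$ and $B'$, and by induction of $A_n$ and $B_n$ for all $n$. So $\J(f(Q))$ contains no transitive subshift of finite type of positive entropy. By Lemma~\ref{lem:below}(a), $t_*=f(Q)$, and $K\subset\J(t_*)$.
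\end{proof}

\section{Final remarks and open problems}

Our proofs use that $T$ is affine with a constant rate of expansion. This is what makes the set of chord directions in Section~\ref{sec:generic} small. The following questions remain open.
\begin{enumerate}
\item Is the typical transition heteroclinic for non-linear area-preserving horseshoes? In that setting one has only the H\"older version of \eqref{eq:L} from \cite{M}.
\item Which cascades are robust for a given ratio $\kappa$ of Lyapunov exponents? Is there one for every $\kappa\ne1$?
\item For the baker's map, the exceptional directions of half-planes form a set of dimension zero. Does a cascade occur for only countably many of them?
\item Is a convex dimension trap of least area, as sought in \cite{CHS}, the critical hole of a heteroclinic transition? An optimal hole need not be generic, so Theorem~\ref{thm:main} does not decide this.
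\end{enumerate}

\begin{thebibliography}{99}

\bibitem{CMM} A.~Cerqueira, C.~Matheus and C.~G.~Moreira, {\em Continuity of Hausdorff dimension across generic dynamical Lagrange and Markov spectra}, arXiv:1602.04649.

\bibitem{CHS} L.~Clark, K.~G.~Hare and N.~Sidorov, {\em The baker's map with a convex hole}, arXiv:1705.00698.

\bibitem{D} F.~Durand, {\em A characterization of substitutive sequences using return words}, Discrete Math. {\bf179} (1998), 89--101.

\bibitem{G} P.~Glendinning, {\em The anharmonic route to chaos: kneading theory}, Nonlinearity {\bf6} (1993), 349--367.

\bibitem{GH} P.~Glendinning and C.~Hege, {\em The boundary of chaos for piecewise smooth maps and the boundary of positive Hausdorff dimension for survivor sets of open maps}, arXiv:2508.21429.

\bibitem{GS} P.~Glendinning and N.~Sidorov, {\em The doubling map with asymmetrical holes}, Ergodic Theory Dynam. Systems {\bf35} (2015), 1208--1228.

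\bibitem{K} A.~Katok, {\em Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES {\bf51} (1980), 137--173.

\bibitem{LM} D.~Lima and C.~G.~Moreira, {\em Phase transitions on the Markov and Lagrange dynamical spectra}, arXiv:1801.04636.

\bibitem{M} C.~G.~Moreira, {\em On the minima of Markov and Lagrange dynamical spectra}, arXiv:1711.01565.

\bibitem{PY} G.~Pianigiani and J.~A.~Yorke, {\em Expanding maps on sets which are almost invariant: decay and chaos}, Trans. Amer. Math. Soc. {\bf252} (1979), 351--366.

\bibitem{Y} L.-S.~Young, {\em Dimension, entropy and Lyapunov exponents}, Ergodic Theory Dynam. Systems {\bf2} (1982), 109--124.

\end{thebibliography}

\end{document}
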